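\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\vmin}{\underline{\nu}}
\newcommand{\vmax}{\overline{\nu}}
\newcommand{\tn}{\tilde{n}}
\setlist[enumerate]{label=(\roman*)}

\title{Sharp mixing time bounds for Bayesian learning of high-dimensional DAG equivalence classes}
\author{Claude}
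\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Chang proved that RW-GES, a random walk Metropolis--Hastings sampler on equivalence classes of Gaussian DAG models, mixes in time polynomial in the sample size $n$ and the dimension $p$. For bounded degrees and eigenvalues their bound is $O(np^3)$, and they allow the degree $d^*$ of the minimal I-maps of the true DAG to grow like $\sqrt{\log p}$. Under weaker assumptions, we show that the mixing time has exact order $p^2\log p$, for every true DAG and uniformly in $n$, when the in-degree bound $d$ is fixed. When $d$ grows and out-degrees are unrestricted, the worst-case mixing time is $d^{O(1)}2^dp^2\log p$ for bounded eigenvalues and polynomial sample sizes. Rapid mixing thus extends to $d^*=O(\log p)$, and in the worst case no further. We also give necessary and sufficient conditions for rapid mixing on a given true DAG. The upper bounds rest on an entropy inequality for reversible chains that removes the usual factor $\log(1/\pi_{\min})$.

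\medskip\noindent\textit{Keywords:} entropy dissipation; greedy equivalence search; hitting times; Markov equivalence; random walk Metropolis--Hastings; rapid mixing.
\end{abstract}

\section{Introduction}

\subsection{Sampling equivalence classes of Gaussian DAG models}
Observations from a $p$-variate normal distribution that is faithful to a directed acyclic graph (DAG) $G^*$ identify only the Markov equivalence class $\cE^*$ of $G^*$. A Bayesian analysis therefore leads to a posterior distribution on equivalence classes, which is usually explored by Markov chain Monte Carlo. The RW-GES sampler of Zhou and Chang~\cite{ZC} does this with the edge additions and deletions of greedy equivalence search (GES)~\cite{Ch}, together with swaps. It runs on the classes that contain a DAG with in-degrees at most $\din$ and out-degrees at most $\dout$. We ask how many iterations it needs.

\subsection{Existing complexity results}
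Let $d^*$ be the largest degree in any minimal I-map of $G^*$. The main theorem of~\cite{ZC}, their Theorem~6, assumes eigenvalue, sparsity, prior and strong beta-min conditions, together with
\begin{equation}\label{eq:old.deg}
d^*\le\din,\qquad d^*\din+1\le\dout,\qquad \din+\dout\le t_0\log_2p
\end{equation}
for a constant $t_0$. It states that, with high probability,
\begin{equation}\label{eq:old}
\Tmix\le Ct_0\,p^{t_0+2}(\log p)\log(4/\pi_{\min}),
\end{equation}
where $\pi_{\min}$ is the smallest posterior probability. Condition~\eqref{eq:old.deg} forces $d^*=O(\sqrt{\log p})$. The last factor in~\eqref{eq:old} is at least of order $np$ when $G^*$ has order $p$ edges of constant strength.

The proof of~\eqref{eq:old} refines the path method that Yang, Wainwright and Jordan~\cite{YWJ} used for variable selection. Chang and Zhou~\cite{CZ} later extended it to informed proposals and warm starts. Their worst-case bound for random walk proposals is again the neighborhood size times $\log(1/\pi_{\min})$. We know of no sharper upper bound for RW-GES, and of no lower bound under the assumptions of~\cite{ZC}.

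Large undirected cliques are a known source of difficulty for other methods. They give GES exponentially many operators~\cite{CM}, and they force constraint-based methods to perform exponentially many independence tests~\cite{ZSU,FZU}. Those lower bounds concern cliques of the true class. RW-GES can also be slow because of cliques that occur only in wrong classes.

\subsection{Overview of the paper}
Section~\ref{sec:general} proves a general inequality for reversible chains. It permits a drift analysis that looks only at moves which raise the posterior by a large factor. This matters for RW-GES, where nearly neutral swaps can outnumber useful moves by a factor of $p$.

Section~\ref{sec:sampler} counts the neighbors of an equivalence class and introduces a parameter $w^*\le d^*+1$ of the true DAG. Section~\ref{sec:high} describes the posterior landscape. We keep the eigenvalue, sample size, prior and beta-min assumptions of~\cite{ZC}. Condition~\eqref{eq:old.deg} and their Assumption~(A4) are replaced by $d^*\le\min\{\din,\dout\}$.

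The main results are in Section~\ref{sec:main}.
\begin{itemize}
\item If $\din$ is bounded, then $\Tmix\asymp p^2\log p$ for every true DAG, whatever $n$ and $\dout$ are.
\item If $\dout=p$, the eigenvalues are bounded and $n\le p^{O(1)}$, then $\Tmix\le C\din^5\,2^{\din}p^2\log p$. This is optimal up to the factor $\din^5$.
\item If $\dout=p$, mixing is rapid if and only if $w^*=O(\log(np))$. If $\din+\dout\le p$, it is rapid if and only if $\min\{\din,\dout\}=O(\log(np))$.
\end{itemize}
Section~\ref{sec:disc} states what remains open. Proofs are collected in Supplements A--D. The letters $c,C$ denote positive universal constants that may change from line to line.

\section{Mixing time bounds for unimodal targets}\label{sec:general}

\subsection{A general setup}
Let $(Y_s)$ be a Markov chain on a finite set $\Theta$ whose transition matrix $\bP$ is reversible with respect to $\pi>0$. Its mixing time $\Tmix$ is the first $t$ at which the lazy chain $(\bP+\mathbf I)/2$ is within total variation distance $1/4$ of $\pi$ from every initial state. Distinct states $x,y$ are neighbors if $\bP(x,y)>0$. The \emph{gain} of the move from $x$ to $y$ is $g(x,y)=\log\{\pi(y)/\pi(x)\}$. Given $B>0$, a move is \emph{steep} if its gain is at least $B$.

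\begin{condition}\label{cond}
There are $M\ge8$, $B\ge3\log M$ and $x^*\in\Theta$ such that every state has at most $M$ neighbors, and every $x\ne x^*$ has a steep move of probability at least $1/M$.
\end{condition}

Let $\tau$ be the hitting time of $x^*$, and put $\Phi(x)=\log\{\pi(x^*)/\pi(x)\}$.

\begin{definition}
A function $V\colon\Theta\to\mathbb R$ is \emph{admissible} if $V(x^*)=0$ and
\[
\min\{g(x,y),B\}\le V(x)-V(y)\le g(x,y)
\]
for all neighbors $x,y$ with $g(x,y)\ge0$. Its \emph{steep drift} is
\[
J_V(x)=\sum_{y\colon g(x,y)\ge B}\bP(x,y)\{V(x)-V(y)\}.
\]
\end{definition}
The function $\Phi$ is admissible. Other admissible functions shorten its large jumps.

\subsection{An entropy method}

\begin{theorem}\label{th:entropy}
Under Condition~\ref{cond}, $\pi(x^*)\ge1-M^{-2}$. Moreover, for every admissible $V$ and every $x$,
\[
\bbE_x\sum_{s<\tau}J_V(Y_s)\le24\,V(x).
\]
\end{theorem}
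\begin{proof}See Supplement~\ref{s:entropy}.\end{proof}

\begin{lemma}\label{lm:decay}
Assume Condition~\ref{cond}. Let $f$ be a positive function on $\Theta\setminus\{x^*\}$ such that $\bbE_x\sum_{s<\tau}f(Y_s)\le\Lambda f(x)$ for all $x\ne x^*$. Then
\[
\Tmix\le17\Lambda\{2+\log(\max f/\min f)\}.
\]
\end{lemma}
\begin{proof}See Supplement~\ref{s:decay}.\end{proof}

\begin{remark}
If $J_\Phi\ge\rho\Phi$, the two results give $\Tmix\le C\rho^{-1}\log\log(1/\pi_{\min})$. The actual drift of $\Phi$ may have the wrong sign, because nothing is assumed about moves that are not steep. The proof of Theorem~\ref{th:entropy} applies the entropy dissipation form of modified log-Sobolev inequalities~\cite{BT} to the Green function of the chain. Lemma~\ref{lm:decay} is a form of the multiplicative drift argument~\cite{DJW}.
\end{remark}

\section{The RW-GES sampler and its neighborhoods}\label{sec:sampler}

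\subsection{Notation and terminology}
All DAGs have node set $[p]$, and $\Pa_j(G)$ is the parent set of $j$. Two DAGs are Markov equivalent exactly when they have the same skeleton and v-structures~\cite{VP}. Hence a class $\cE$ induces a well-defined class $\cE[H]$ on each $H\subseteq[p]$. We write $i\perp j\mid S$ for d-separation in $G^*$.

We use the following description of a class~\cite{AMP}. The edges whose direction varies within $\cE$ form an undirected chordal graph, whose connected components are the \emph{chain components}. All nodes of a chain component $T$ have the same set $R_T$ of parents outside $T$. The members of $\cE$ arise by orienting the chain components independently, without cycles or v-structures. Such an orientation can begin with any clique in any order, as one sees from maximum cardinality search~\cite{TY}.

Call $(j,S)$ a \emph{family} of $\cE$ if $S=\Pa_j(G)$ for some $G\in\cE$. By the above, the families are exactly the pairs
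\begin{equation}\label{eq:family}
\bigl(j,\ R_T\cup(K\setminus\{j\})\bigr),\qquad K\text{ a clique of a chain component }T,\quad j\in K.
\end{equation}
We call $K$ the clique of the family. Let $Q(\cE)$ be the number of these nonempty cliques.

\subsection{The search space and the sampler}
Fix $\din,\dout\in[p]$, and write
\[
d=\din,\qquad d_0=\min\{\din,\dout\}.
\]
Let $\Theta$ consist of the classes that have a member with in-degrees at most $\din$ and out-degrees at most $\dout$. A \emph{move} from $\cE$ takes a member $G$ and a node $j$, and adds, deletes or swaps one parent of $j$ so that the result is acyclic. The resulting class depends only on $j$ and on its old and new parent sets~\cite[Lemmas D1 and D2]{ZC}. Let $N(\cE)$ be the number of classes obtained in this way.

As in~\cite[Section 3.3]{ZC}, RW-GES proposes one of these $N(\cE)$ classes uniformly and rejects it if it is outside $\Theta$. For neighbors $\cE,\cE'\in\Theta$ and a target $\pi$,
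\begin{equation}\label{eq:P}
\bP(\cE,\cE')=\min\Bigl\{\frac1{N(\cE)},\ \frac{\pi(\cE')}{\pi(\cE)N(\cE')}\Bigr\}.
\end{equation}

\subsection{Two parameters of the true DAG}
For an ordering $\sigma$ of $[p]$, the minimal I-map $G^*_\sigma$ contains $i\to j$ when $i$ precedes $j$ and the two are not d-separated by the other predecessors of $j$. The parameter $d^*$ is the largest total degree of a node in any $G^*_\sigma$. We call the connected components of the skeleton of $G^*$ \emph{blocks}.

\begin{lemma}\label{lm:block}
The largest block has exactly $d^*+1$ nodes.
\end{lemma}
\begin{proof}See Supplement~\ref{s:block}.\end{proof}

\begin{definition}
An element $i\in S$ is a \emph{redundant} parent in $(j,S)$ if $i\perp j\mid S\setminus\{i\}$. A pair $(W,R)$ of disjoint sets is \emph{irredundant} if no $(j,R\cup S)$ with $j\in W$ and $S\subseteq W\setminus\{j\}$ has a redundant parent. Let $w^*$ be the largest size of $W$ in an irredundant pair.
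\end{definition}

An irredundant pair with $W\neq\emptyset$ lies in one block, so $1\le w^*\le d^*+1$. Let $D(\cE)$ be the number of classes obtained from $\cE$ by deleting a redundant parent from one of its families. Part (iii) of the next lemma says that a very large neighborhood contains many such deletions.

\begin{lemma}\label{lm:nb}
Let $\cE\in\Theta$ and $M=(d+1)^22^{d_0}p^2$.
\begin{enumerate}
\item Every family has at most $d$ parents and gives at most $(d+1)p$ moves. A node of degree $k$ has at most $(k+1)2^{d_0}$ families. Further, $\binom p2\le N(\cE)\le(d+1)^2p\,Q(\cE)\le M$.
\item Deletions at families with different cliques give different classes.
\item $Q(\cE)\le2^{w^*+1}\{p+D(\cE)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Supplement~\ref{s:nb}.\end{proof}

\section{The posterior landscape in high dimensions}\label{sec:high}

\subsection{Posterior distribution and assumptions}
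Let the rows of $X\in\mathbb R^{n\times p}$ be independent draws from $N_p(0,\Sigma^*)$, a distribution Markov and faithful to $G^*$. Let $\RSS_j(S)$ be the residual sum of squares of the column $X_j$ on the columns $X_S$. The empirical Bayes posterior of~\cite{ZC} is $\pi(\cE)\propto\exp\{\sum_j\psi_j(\Pa_j(G))\}$ for $\cE\in\Theta$ and any $G\in\cE$, where
\[
\psi_j(S)=-\lambda|S|-\frac{\tn}2\log\RSS_j(S),\qquad
\lambda=\log\bigl(c_1p^{c_2}\sqrt{1+\alpha/\gamma}\bigr),\qquad\tn=\alpha n+\kappa.
\]
Here $\alpha\in(0,1)$, $\gamma,c_1>0$ and $c_2,\kappa\ge0$ are hyperparameters. The choice of $G$ is immaterial~\cite[Lemma 3]{ZC}. All quantities may depend on $n$, and $p\to\infty$. We assume the following.

\begin{enumerate}[label=(A\arabic*)]
\item For some $\vmin,\vmax>0$ and a fixed $\delta_0\in(0,1)$, the eigenvalues of $\Sigma^*$ lie between $\vmin/(1-\delta_0)^2$ and $\vmax/(1+\delta_0)^2$. Put $\chi=\vmax/\vmin$.
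\item $d\log p=o(n)$.
\item $\kappa\le n$, $\ 1\le c_1\sqrt{1+\alpha/\gamma}\le p$, and $c_2\ge(\alpha+1)(4d+6)$.
\item $d^*\le d_0$.
\item Every nonzero coefficient in the population regression of one variable on any set of others is at least $\beta$ in absolute value, where $\beta^2\ge20c_2\chi^2\log p/(\alpha n)$.
\end{enumerate}

The coefficients in (A5) are the edge weights of the minimal I-maps, so (A5) is the strong beta-min condition. All five assumptions follow from those of~\cite[Theorem 6]{ZC}.

\subsection{Improving moves}
Adding a parent $i$ to $(j,S)$ has gain $\Gamma(i,j\mid S)-\lambda$, where
\[
\Gamma(i,j\mid S)=\frac{\tn}2\log\frac{\RSS_j(S)}{\RSS_j(S\cup\{i\})}\ge0 .
\]
Put $B=2\lambda/3$ and $h=\tn\beta^2/(3\chi)$.

\begin{lemma}\label{lm:event}
Assume (A1)--(A5). For large $n$, we have $B\ge3\log M$ and $h\ge6\lambda$, and the following event $\Omega_n$ has probability at least $1-3/p$.
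\begin{enumerate}
\item For $|A|\le d+1$, the eigenvalues of $X_A^\top X_A$ lie in $[n\vmin,n\vmax]$.
\item For $|S|<d$ and distinct $i,j\notin S$, we have $\Gamma(i,j\mid S)\le\lambda/3$ if $i\perp j\mid S$, and $\Gamma(i,j\mid S)\ge h$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}See Supplement~\ref{s:event}.\end{proof}

An edge joining two blocks is a \emph{cross edge}. A block $H$ is \emph{wrong} in $\cE$ if $\cE[H]\ne\cE^*[H]$. Let $b(\cE)$ be the number of cross edges plus the number of wrong blocks. Then $b(\cE)\le(d+1)p$, and $b(\cE)=0$ only for $\cE=\cE^*$. Let $r(\cE)$ be the probability that the step from $\cE$ is a steep addition or a steep deletion. Finally, define
\begin{equation}\label{eq:L}
L=\min\bigl\{1+\chi^2\beta^{-2},\ 3^{d^*(d^*+1)/2}\bigr\}.
\end{equation}
By (A5), $L\le n$.

\begin{lemma}\label{lm:moves}
Assume (A1)--(A5) and let $n$ be large. On $\Omega_n$, the following hold for all $\cE\in\Theta$.
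\begin{enumerate}
\item At least $b(\cE)/3$ classes in $\Theta$ are reached from $\cE$ by a steep addition or deletion. In particular, Condition~\ref{cond} holds with $x^*=\cE^*$.
\item $\bbE_\cE\sum_{s<\tau}r(Y_s)\le Cd^2L\,b(\cE)$.
\item If $\dout=p$, then $\Phi(\cE)\le C\chi^2d^3M\,J_\Phi(\cE)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Supplement~\ref{s:moves}.\end{proof}

Part (i) and Theorem~\ref{th:entropy} also give strong selection consistency without~\eqref{eq:old.deg}.

\section{Mixing time results for RW-GES}\label{sec:main}
Throughout this section, (A1)--(A5) hold and $n$ is sufficiently large. All conclusions hold on $\Omega_n$, and hence with probability at least $1-3/p$.

\subsection{Upper bounds}

\begin{theorem}\label{th:upper}
The mixing time of RW-GES satisfies the following bounds.
\begin{enumerate}
\item $\Tmix\le Cd^4\,2^{d_0}L\,p^2\log p$.
\item If $\dout=p$, then $\Tmix\le Cd^5\,2^{w^*}L\,p^2\log p$.
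\item If $\dout=p$, then $\Tmix\le C\chi^2d^5\,2^{d}\,p^2\log(np)$.
\end{enumerate}
\end{theorem}
\begin{proof}See Supplement~\ref{s:upper}.\end{proof}

\begin{remark}
Under~\eqref{eq:old.deg} we have $L\le2^{(d^*)^2+1}\le2^{\dout}$, so part (i) gives $\Tmix\le C\din^4\,p^{t_0+2}\log p$. On the whole range of~\cite[Theorem 6]{ZC}, the factor $\log(4/\pi_{\min})$ in~\eqref{eq:old} can therefore be replaced by $\din^4=O(\log^4p)$.
\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{th:lower}
For every true DAG, the following hold.
\begin{enumerate}
\item $\Tmix\ge c\,d^{-3}2^{-d_0}p^2\log p$.
\item $\Tmix\ge c\,2^{w^*}/(dp^2)$.
\item If $\din+\dout\le p$, then $\Tmix\ge c\,2^{d_0}/(d^8p^2)$.
\end{enumerate}
Moreover, suppose that $p\ge4(d_0+1)$ and $n\ge Cc_2d_0^2\log p/\alpha$.
\begin{enumerate}[start=4]
\item There is a true model satisfying the assumptions, with $\chi=O(1)$, for which $\Tmix\ge c\,2^{d_0}p^2\log p$.
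\end{enumerate}
\end{theorem}
\begin{proof}See Supplement~\ref{s:lower}.\end{proof}

Since $L\le n$, and $L$ is bounded when $d$ is, the two theorems give the following.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\din=O(1)$, then $\Tmix\asymp p^2\log p$, with constants depending only on $\din$.
\item If $\dout=p$, $\chi=O(1)$ and $n\le p^{O(1)}$, then $\Tmix=O(d^52^dp^2\log p)$. In the range of Theorem~\ref{th:lower}(iv), this is attained up to a factor $O(d^5)$.
\item If $\dout=p$, then $\Tmix$ is bounded by a polynomial in $n$ and $p$ if and only if $w^*=O(\log(np))$.
\item If $\din+\dout\le p$, then $\Tmix$ is bounded by a polynomial in $n$ and $p$ if and only if $\min\{\din,\dout\}=O(\log(np))$.
\end{enumerate}
\end{corollary}

Parts (iii) and (iv) show that an out-degree constraint can destroy rapid mixing, even when $G^*$ is empty. The next example shows that neither $d^*$ nor the degree of $G^*$ can replace $w^*$ in part (iii).

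\begin{example}
Let one block be a tree directed away from a root, with maximum degree $\Delta$, diameter $\ell$ and undirected adjacency matrix $A$. Give it the precision matrix $I-A/(2\Delta)$, and let all other variables be independent standard normal. Take $\din=d^*$ and $\dout=p$.

The conditional covariance of the block given $S$ is $\sum_{k\ge0}\{A_{S^c,S^c}/(2\Delta)\}^k$. So the model is faithful, its eigenvalues lie in $[2/3,2]$, and we may take $\beta=(2\Delta)^{-\ell}/2$. The leaves form an irredundant pair with $R=\emptyset$. Conversely, in an irredundant pair no node of $W$ lies on the path between two others. Hence $w^*$ is the number of leaves.

A complete binary tree with about $\log^2p$ leaves has degree $3$ and satisfies the assumptions with $n=(\log p)^{O(1)}$, yet mixing is not rapid. A tree made of $\lfloor\log p\rfloor$ paths of length $\lfloor\sqrt{\log p}\rfloor$ from the root satisfies them with $n=p^{o(1)}$. It has $d^*\asymp(\log p)^{3/2}$, and mixing is rapid.
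\end{example}

Reweighting the proposal does not remove the exponential factor in the worst case. The proof hides a separating set in a clique, as in the query lower bound of~\cite{ZSU}.

\begin{proposition}\label{prop}
Let $n\ge Cc_2d_0^8\log p/\alpha$ and $d_0<p$. Consider a Metropolis--Hastings chain that proposes the moves of RW-GES with probabilities that do not depend on the data. There is a true model satisfying the assumptions for which its mixing time is at least $c\,2^{d_0}$.
\end{proposition}
\begin{proof}See Supplement~\ref{s:prop}.\end{proof}

\section{Discussion}\label{sec:disc}
The results determine the order of the mixing time for bounded in-degree, its worst-case exponential rate in the degree, and the boundary of rapid mixing. They leave three quantitative gaps. The powers of $d$ are not optimized. Corollary~\ref{cor} gives no criterion when $p-\din<\dout<p-1$. Finally, we do not know whether $L$ can be replaced by a power of $\chi d\log n$ in Theorem~\ref{th:upper}(i) and (ii). That factor pays for long runs of small improvements inside one block, which we could neither construct nor exclude.

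We have kept the strong beta-min condition, without which RW-GES can mix slowly~\cite[Example 4]{ZC}. We have also kept $d^*\le\din$. By Lemma~\ref{lm:block}, this confines both~\cite[Theorem 6]{ZC} and our results to true DAGs whose connected components have at most $\din+1$ nodes.

\appendix
\section*{Supplementary material}

\section{Proofs for Section~\ref{sec:general}}

\subsection{Proof of Theorem~\ref{th:entropy}}\label{s:entropy}
Choose a steep move out of every $x\ne x^*$. Following these moves leads to $x^*$. Hence the chain is irreducible, $x^*$ is the mode, and $V(x)\ge B$ for $x\ne x^*$. Each state is the endpoint of at most $M$ chosen moves, so $1-\pi(x^*)\le Me^{-B}\le M^{-2}$. Also
\begin{equation}\label{eq:Jmin}
J_V(x)\ge B/M\ge6/M\qquad(x\ne x^*).
\end{equation}

Fix an initial state $x_0\ne x^*$, and define
\[
\mu(x)=\bbE_{x_0}\#\{s<\tau\colon Y_s=x\}+\pi(x)/\pi(x^*).
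\]
Then $\mu>0$, $\mu(x^*)=1$ and $\mu-\mu\bP=\delta_{x_0}-\delta_{x^*}$. It suffices to bound $F=\sum_x\mu(x)J_V(x)$. Put $u_{xy}=\mu(x)\bP(x,y)$ and $\varphi=V+\log\mu$. Integrating $\varphi$ against $\mu-\mu\bP$ gives
\begin{equation}\label{eq:identity}
\sum_{\{x,y\}}(u_{xy}-u_{yx})\{\varphi(x)-\varphi(y)\}=V(x_0)+\log\mu(x_0),
\end{equation}
where the sum is over unordered pairs of neighbors.

If neither direction of a pair is steep, then $V(x)-V(y)=g(x,y)$. By reversibility, $\varphi(x)-\varphi(y)=\log(u_{xy}/u_{yx})$, and the term is nonnegative.

Now let the move from $x$ to $y$ be steep. Put $a=V(x)-V(y)\in[B,g(x,y)]$, $u=u_{xy}$ and $v=\mu(y)\bP(x,y)e^{-a}$. Then $\varphi(x)-\varphi(y)=\log(u/v)$. Reversibility gives $u_{yx}\le v$, so $u_{yx}\log(u/v)\le u$. For every real $t$ we have $u\log(u/v)-u\ge tu-e^tv$. With $t=a/3$, the term is therefore at least
\[
\frac{au}3-\mu(y)e^{-2a/3}\ge\frac{au}3-\frac{\mu(y)}{M^2}.
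\]
Sum over the steep moves and use~\eqref{eq:Jmin}. The left side of~\eqref{eq:identity} is at least
\[
\frac F3-\frac1M\sum_y\mu(y)\ge\frac F6-\frac1M .
\]
By~\eqref{eq:Jmin} again, $\mu(x_0)\le MF/6$, and so $\log\mu(x_0)\le\log(2M)+F/12-1$. We conclude that $F/12\le V(x_0)+\log(2M)\le2V(x_0)$.\qed

\subsection{Proof of Lemma~\ref{lm:decay}}\label{s:decay}
Let $U(x)=\bbE_x\sum_{s<\tau}f(Y_s)$. Off $x^*$ we have $f\le U\le\Lambda f$ and $\bP U=U-f\le(1-1/\Lambda)U$. Hence
\[
(\min f)\,\bbE_x(\tau-t)_+\le\bbE_xU(Y_{t\wedge\tau})\le\Lambda(\max f)e^{-t/\Lambda}.
\]
Taking $t=\lceil\Lambda\log(\max f/\min f)\rceil$ gives $\bbE_x\tau\le\Lambda\{2+\log(\max f/\min f)\}$.

Laziness doubles the mean hitting time. So the lazy chain hits $x^*$ by time $t'=\lceil16\max_x\bbE_x\tau\rceil$ with probability at least $7/8$. Its eigenvalues are nonnegative, so its return probabilities to $x^*$ are at least $\pi(x^*)\ge63/64$. Thus both $\pi$ and the law of the lazy chain at time $t'$ give $x^*$ mass above $3/4$, and $\Tmix\le t'$.\qed

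\section{Proofs for Section~\ref{sec:sampler}}

\subsection{Proof of Lemma~\ref{lm:block}}\label{s:block}
A minimal I-map has no edge between blocks. It therefore suffices to find, for a block $H$ and $j\in H$, an ordering in which $j$ is a parent of every other node of $H$.

Take a spanning tree of the skeleton on $H$, root it at $j$, and keep the edge directions of $G^*$. The \emph{successors} of a node are its tree neighbors farther from the root. For $v\ne j$, list the subtree at $v$ recursively as follows.
\begin{itemize}
\item If no tree edge is directed out of $v$, list $v$ and then the subtrees of its successors.
\item Otherwise, list the subtrees of the successors $u$ with $v\to u$, then those of the successors $u$ with $u\to v$, and then $v$.
\end{itemize}
Let $\sigma$ consist of $j$, the lists of its successors, and the nodes outside $H$, in that order.

Fix $i\in H\setminus\{j\}$, and let $v$ be an inner node of the tree path from $j$ to $i$. If $v$ is not a collider on the path, it has an outgoing tree edge and so comes after $i$. If $v$ is a collider with no outgoing tree edge, it comes before $i$. If $v$ is a collider with an outgoing tree edge $v\to u$, then $u$ is a successor of $v$ and comes before $i$. The path is thus open given the predecessors of $i$ other than $j$. Hence $j\to i\in G^*_\sigma$.\qed

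\subsection{Proof of Lemma~\ref{lm:nb}}\label{s:nb}
Fix $G\in\cE$ satisfying both degree constraints. For $v$ in a chain component $T$, let $U_v=\Pa_v(G)\cap T$. The set $U_v\cup\{v\}$ is a clique. Its last node in $G$ has at least $|U_v|$ parents and its first node has at least $|U_v|$ children, so $|U_v|\le d_0$. The cliques with last node $v$ are the sets $A\cup\{v\}$ with $A\subseteq U_v$. Therefore $Q(\cE)=\sum_v2^{|U_v|}\le2^{d_0}p$.

(i) By~\eqref{eq:family}, a family whose clique has last node $v$ has at most $|\Pa_v(G)|\le d$ parents. It gives at most $p$ additions and deletions and at most $dp$ swaps. Each clique belongs to at most $d+1$ families, which proves the upper bounds on $N(\cE)$. The last node of a clique containing $j$ is $j$ or a neighbor of $j$, which bounds the number of families at $j$. Finally, each pair of nodes can be joined or separated consistently with a topological ordering of $G$. This gives $\binom p2$ different skeletons.

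(ii) Delete $i\to j$ at a family with clique $K\subseteq T$. The new skeleton determines $\{i,j\}$. It therefore determines $T$, which contains both ends of the edge or the head that the edge has in all members of $\cE$. Clearly $K\cap\{i,j\}=T\cap\{i,j\}$. Any other node of $K$ is a common neighbor of $i$ and $j$ and a parent of $j$. A common neighbor $u\in T\setminus K$ is a child of $j$, hence of $i$, so $i\to u\leftarrow j$ is a v-structure after the deletion. The new class thus determines $K$.

(iii) For each $v$ with $|U_v|>w^*$, fix $W\subseteq U_v$ of size $w^*+1$. For every $A\subseteq U_v\setminus W$, the pair $(W,R_T\cup A\cup\{v\})$ is not irredundant. By~\eqref{eq:family}, there is a family with a redundant parent whose clique $K$ satisfies $A\cup\{v\}\subseteq K\subseteq A\cup\{v\}\cup W$. This clique determines $v$, its last node, and then $A$. By (ii),
\[
D(\cE)\ge\sum_v\lfloor2^{|U_v|-w^*-1}\rfloor\ge2^{-w^*-1}Q(\cE)-p,
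\]
as required.\qed

\section{Proofs for Section~\ref{sec:high}}

\subsection{Proof of Lemma~\ref{lm:event}}\label{s:event}
By (A3), $c_2\ge10$ and $c_2\log p\le\lambda\le(c_2+1)\log p$. For large $p$ this gives $e^B\ge p^{8d/3+4}\ge512^dp^6\ge M^3$. By (A5), $h\ge(20/3)c_2\log p\ge6\lambda$.

Under (A1) and (A2), the eigenvalue bounds in (i) hold for all $|A|\le2d$ with probability at least $1-2e^{-n\delta_0^2/16}$~\cite[Lemma F1]{ZC}. This is at least $1-1/p$ for large $n$. Part (ii) involves at most $p^{d+1}$ triples $(i,j,S)$. It suffices to show that each fails, while (i) holds, with probability at most $p^{-d-2}$.

If $i\perp j\mid S$, then $\RSS_j(S\cup\{i\})/\RSS_j(S)$ has the $\mathrm{Beta}(a,1/2)$ law with $a=(n-|S|-1)/2$. This law stochastically dominates $\mathrm{Beta}(a,1)$, so it gives $[0,t]$ mass at most $t^a$. For $n\ge4d+6$, it follows that
\[
\Pr\{\Gamma(i,j\mid S)>\lambda/3\}\le\exp\Bigl\{-\frac{\lambda(n-d)}{3\tn}\Bigr\}\le p^{-(4d/3+2)(1-d/n)}\le p^{-d-2}.
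\]

Otherwise, let $\theta$ be the coefficient of variable $i$ in the population regression of variable $j$ on $S\cup\{i\}$. By faithfulness and (A5), $|\theta|\ge\beta$. We can write
\[
\RSS_j(S)-\RSS_j(S\cup\{i\})=\{\theta\,\RSS_i(S)^{1/2}+\xi\}^2,
\]
where $\xi$ is centered normal with variance at most $\vmax$. With probability at least $1-p^{-d-2}$, we have $\xi^2\le2(d+2)\vmax\log p$. When (i) holds,
\[
\theta^2\RSS_i(S)\ge n\vmin\beta^2\ge20(4d+6)\vmax\log p.
\]
Then $\xi^2\le0.03\,\theta^2\RSS_i(S)$, so the reduction in the residual sum of squares is at least $2n\vmin\beta^2/3$. Since $\RSS_j(S)\le n\vmax$ and $-\log(1-t)\ge t$, we get $\Gamma(i,j\mid S)\ge h$.\qed

\subsection{Proof of Lemma~\ref{lm:moves}}\label{s:moves}
We first record some consequences of $\Omega_n$ for moves within $\Theta$. Deleting a redundant parent has gain in $[B,\lambda]$. Adding a parent that is not redundant has gain at least $h-\lambda\ge5h/6\ge B$. Every other addition or deletion reverses one of these. By~\eqref{eq:P}, a steep move from $\cE$ has probability exactly $1/N(\cE)$. Call a move \emph{bad} if its gain is at most $-B$ or it leaves $\Theta$. From any state,
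\begin{equation}\label{eq:bad}
\Pr(\text{the chain makes a bad move})\le Me^{-B}\le M^{-2}.
\end{equation}

A parent from another block is always redundant. For $j$ in a block $H$ and $|S|\le d$, this gives
\begin{equation}\label{eq:cross}
-\lambda|S\setminus H|\le\psi_j(S)-\psi_j(S\cap H)\le0 .
\end{equation}
Let $b_1$ and $b_2$ count the cross edges and the wrong blocks of $\cE$. For $G\in\cE$, define
\[
\Phi_H(\cE)=\sum_{j\in H}\{\psi_j(\Pa_j(G^*))-\psi_j(\Pa_j(G)\cap H)\}.
\]
This depends only on $\cE[H]$ and vanishes unless $H$ is wrong. By~\eqref{eq:cross},
\begin{equation}\label{eq:split}
\Phi(\cE)\le\lambda b_1+\sum_H\Phi_H(\cE).
\end{equation}
By Lemma~\ref{lm:block} and (A4), $|H|\le d_0+1$. So every DAG on a block satisfies both degree constraints and has at most $d^2$ edges.

\medskip\noindent\textit{Part (i).}
Take $G\in\cE$ satisfying both constraints. Deleting any cross edge from $G$ is a steep move within $\Theta$.

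Let $H$ be a wrong block that meets no cross edge. We use Chickering's argument for the consistency of GES. If $G[H]$ is not an I-map of $G^*[H]$, some node is not d-separated from its other predecessors in $H$ by its parents. It is then d-connected to one of them, and adding that parent is steep. If $G[H]$ is an I-map, it is obtained from $G^*[H]$ by edge additions and by edge reversals that preserve the class~\cite[Theorem 4]{Ch}. Undoing the last addition deletes a redundant parent from a member of $\cE[H]$. In both cases the graph outside $H$ can be left as in $G$, so the move stays in $\Theta$.

These moves change different adjacencies. Their number is at least $b_1+(b_2-2b_1)_+\ge b(\cE)/3$.

\medskip\noindent\textit{Part (ii).}
Let $z=\bbE_\cE\sum_{s<\tau}r(Y_s)$. We treat the two terms in~\eqref{eq:L} separately.

Every residual sum of squares in $\Phi_H$ lies in $[n\vmin,n\vmax]$, so $\Phi_H\le d^2\lambda+d\tn\log\chi$. Since $\tn\chi=3\chi^2\beta^{-2}h$, \eqref{eq:split} gives $\Phi(\cE)\le Cd^2(1+\chi^2\beta^{-2})h\,b(\cE)$. Apply Theorem~\ref{th:entropy} with $V=\Phi$. The expected number $a$ of steep additions up to time $\tau$ satisfies
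\[
a\le\frac{24\Phi(\cE)}{5h/6}\le Cd^2(1+\chi^2\beta^{-2})b(\cE).
\]
By~\eqref{eq:bad} and $r\ge1/M$, the expected number of other additions is at most $z/M$. Swaps preserve the number of edges, and $\cE$ has at most $d^2b(\cE)$ more edges than $\cE^*$. So the deletions outnumber the additions by at most $d^2b(\cE)$. Hence $z\le2a+z/M+d^2b(\cE)$, which gives the first bound.

For the second bound, sort the values taken by $\Phi_H$. There are at most $L_0=3^{d^*(d^*+1)/2}$ of them. Shorten every gap between consecutive values that exceeds $(d+1)\lambda$ to length $(d+1)\lambda$, keeping the value $0$ fixed. Call the resulting function $\tilde\Phi_H$, and set
\[
V=\Phi-\sum_H\Phi_H+\sum_H\tilde\Phi_H .
\]
By~\eqref{eq:split}, $V(\cE)\le(d+1)\lambda L_0\,b(\cE)$.

We check that $V$ is admissible. Consider a move with gain $g\ge0$ at a node of $H$. It leaves the classes induced on the other blocks unchanged. Let $g_H$ and $\tilde g_H$ be the decreases of $\Phi_H$ and $\tilde\Phi_H$. By~\eqref{eq:cross}, $g=g_H+e$ with $|e|\le d\lambda$, and $V$ decreases by $\tilde g_H+e$. If $\tilde g_H=g_H$, there is nothing to prove. Otherwise $g_H$ and $\tilde g_H$ have the same sign, and $(d+1)\lambda\le|\tilde g_H|\le|g_H|$. The sign is positive because $g\ge0$. Thus $B\le\lambda\le\tilde g_H+e\le g$.

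Since $J_V\ge Br$, Theorem~\ref{th:entropy} gives $z\le36(d+1)L_0\,b(\cE)$.

\medskip\noindent\textit{Part (iii).}
Fix $G\in\cE$ and a topological ordering of $G$. For $j$ in a wrong block $H$, let $A_j$ be its set of predecessors in $H$. Put $S_j=\Pa_j(G)\cap H$ and
\[
\Delta_j=\frac{\tn}2\log\frac{\RSS_j(S_j)}{\RSS_j(A_j)}.
\]
The product $\prod_{j\in H}\RSS_j(A_j)$ equals $\det(X_H^\top X_H)$ for every ordering. It is therefore at most $\prod_{j\in H}\RSS_j(\Pa_j(G^*))$, and
\begin{equation}\label{eq:PhiH}
\Phi_H(\cE)\le d^2\lambda+\sum_{j\in H}\Delta_j .
\end{equation}

We next use a standard forward regression estimate; see~\cite{DK,YWJ}. For $i\in A_j\setminus S_j$, let $Z_i$ be the residual of $X_i$ on $X_{S_j}$. The Gram matrix of these vectors has eigenvalues in $[n\vmin,n\vmax]$. Hence
\[
\RSS_j(S_j)-\RSS_j(A_j)\le\frac1{n\vmin}\sum_i(Z_i^\top X_j)^2\le\chi\sum_i\{\RSS_j(S_j)-\RSS_j(S_j\cup\{i\})\}.
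\]
Combining this with $1-1/t\le\log t\le t-1$ and $\RSS_j(S_j)\le\chi\RSS_j(A_j)$, we get $\Delta_j\le\chi^2\sum_i\Gamma(i,j\mid S_j)$.

If $\Delta_j>0$, choose $i\in A_j\setminus S_j$ with $\Gamma(i,j\mid S_j)\ge\Delta_j/(\chi^2d)$. If $j$ has fewer than $d$ parents, add $i\to j$. Otherwise $j$ has a parent outside $H$, because $|S_j|<|A_j|\le d$, and we swap that parent for $i$. The move stays in $\Theta$ since $\dout=p$. By~\eqref{eq:cross}, its gain is at least $\Delta_j/(\chi^2d)-(d+1)\lambda$. Different nodes $j$ give different skeletons.

The quantity $I=N(\cE)J_\Phi(\cE)$ is the sum of the gains of all steep moves. A move that is not steep has gain below $\lambda$. Therefore
\[
\sum_j\Delta_j\le\chi^2d\,\{I+(d+1)(d+2)\lambda b_2\}.
\]
By part (i), $\lambda b(\cE)\le9I/2$. Now~\eqref{eq:split} and~\eqref{eq:PhiH} give $\Phi(\cE)\le C\chi^2d^3I$, and $N(\cE)\le M$ completes the proof.\qed

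\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{th:upper}}\label{s:upper}
(i) By Lemma~\ref{lm:moves}(i), $b\le3Mr$. By Lemma~\ref{lm:moves}(ii), Lemma~\ref{lm:decay} applies with $f=b$ and $\Lambda=Cd^2LM$. The bound follows because $1\le b\le(d+1)p$ off $\cE^*$.

(ii) When $\dout=p$, every deletion stays in $\Theta$. By Lemmas~\ref{lm:nb} and~\ref{lm:moves}(i),
\[
r\ge\frac{\max\{b/3,D\}}{(d+1)^22^{w^*+1}p(p+D)}\ge\frac{b}{12(d+1)^32^{w^*}p^2}.
\]
For the last step, consider $D\le p$ and $D>p$ separately and use $b\le(d+1)p$. We conclude as in (i), with $\Lambda=Cd^52^{w^*}Lp^2$.

(iii) By Theorem~\ref{th:entropy} and Lemma~\ref{lm:moves}(iii), Lemma~\ref{lm:decay} applies with $f=\Phi$ and $\Lambda=C\chi^2d^3M$. Off $\cE^*$ we have $B\le\Phi\le p(d\lambda+n\log\chi)$. If $G^*$ has an edge, then $\beta^2\le\chi$ by (A1), so (A5) gives $\chi\le n$. If $G^*$ has no edge, \eqref{eq:split} gives $\Phi\le pd\lambda$. In both cases $\log(\max f/\min f)\le C\log(np)$.\qed

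\subsection{Proof of Theorem~\ref{th:lower}}\label{s:lower}
We use three observations. The first two rely on $\pi(\cE^*)\ge63/64$.
\begin{enumerate}[label=(\alph*)]
\item If $\cE_0\ne\cE^*$ is left with probability at most $\eta$ per step, then $\Tmix\ge1/(2\eta)$. Indeed, the chain is still at $\cE_0$ at time $t$ with probability at least $1-t\eta$.
\item If $f>0$, $f(\cE^*)=1$ and $\bP f\le(1+\eta)f$, then $\Tmix\ge\eta^{-1}\log\{1/(2f(\cE_0))\}$ for every $\cE_0$. Indeed, the lazy chain started at $\cE_0$ is at $\cE^*$ at time $t$ with probability at most $e^{\eta t}f(\cE_0)$.
\item Let $Z(\cE)$ be the number of pairs on which the skeletons of $\cE$ and $\cE^*$ differ. A move changes $Z$ by at most $2$. If $Z$ decreases with probability at most $\eta Z$, these decreases add at most $4\eta/(1+Z)$ to the expectation of $1/(1+Z)$.
\end{enumerate}

\noindent\textit{Part (i).}
Let $z_j$ count the differing pairs that contain $j$, so that $\sum_jz_j=2Z$. A move that lowers $Z$ takes place at a node $j$ with $z_j\ge1$. Such a node has degree at most $d+z_j$, and so it has at most $(d+2)2^{d_0}z_j$ families. The move is a deletion, or an addition or swap that creates a true adjacency. Each family has at most $d+d(d+1)$ such moves.

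Since $N\ge\binom p2$, observation (c) holds with $\eta=Cd^32^{d_0}/p^2$. Either the empty graph or a matching with $\lfloor p/2\rfloor$ edges has $Z\ge\lfloor p/2\rfloor/2$. Apply (b) to $f=1/(1+Z)$.

\medskip\noindent\textit{Part (ii).}
We may assume $w^*\ge5$. Take an irredundant pair with $|W|=w^*$, contained in a block $H$, and transfer two nodes $a,a'$ from $W$ to $R$. The new pair, still written $(W,R)$, is irredundant. Let $G_0$ consist of a complete DAG on $W$, all edges from $R$ to $W$, and all edges from $W$ to $H\setminus(W\cup R)$. Its class $\cE_0$ lies in $\Theta$. It differs from $\cE^*$, because $R\setminus\{a,a'\}$ d-separates $a$ and $a'$ in $G_0$ but not in $G^*$.

The edges out of $R$ lie in v-structures. Reversing an edge out of $W$ would create a new v-structure. All orderings of $W$ give equivalent DAGs. So $W$ is a chain component and the others are singletons. By Lemma~\ref{lm:nb}(ii), $N(\cE_0)\ge2^{w^*-2}-1$.

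A node of $W$ has no redundant parent in any family, and it is adjacent to all other nodes of $H$. Every move at such a node is therefore bad. The other nodes have at most $(d+1)p^2$ moves in total. By~\eqref{eq:bad}, $\cE_0$ is left with probability at most $\{(d+1)p^2+1\}/N(\cE_0)$. Apply (a).

\medskip\noindent\textit{Part (iii).}
We may assume $d_0\ge6$. Put $k=d_0-2$, and take distinct nodes $v_1,\dots,v_k$, $y_1,\dots,y_{\dout}$, $a$ and $a'$. Let $G_0$ have the edges
\[
v_i\to v_l\ \ (i<l),\qquad v_i\to y_l\ \ (l\le\dout-k+i),\qquad a\to y_l\leftarrow a'\ \ (\text{all }l).
\]
It satisfies both degree constraints, and every $v_i$ has out-degree exactly $\dout$. Its class $\cE_0$ differs from $\cE^*$ by Lemma~\ref{lm:block}. The only nontrivial chain component is $K=\{v_1,\dots,v_k\}$, so $N(\cE_0)\ge2^k-k-1$. We show that few of these neighbors lie in $\Theta$.

Consider a move at $v_j$ whose resulting class has a member $G'$ with out-degrees at most $\dout$. Let $u$ be the deleted parent, or any other node of $K$ if no parent is deleted. Put $K_0=K\setminus\{v_j,u\}$. The move creates at most one adjacency. So each edge of $G_0$ into a node $y_l$ still lies in a v-structure with $a$ or $a'$, and it keeps its direction in $G'$. All parents of a node of $K_0$ then lie in $K$, and no edge inside $K_0$ is part of a v-structure. The class of $G'$ is thus determined by its skeleton, the directions of the new edge and of the edge between $v_j$ and $u$ (when present), and the two sets
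\[
\Pa_{v_j}(G')\cap K_0,\qquad\Pa_u(G')\cap K_0 .
\]

Both sets are initial segments of the order that $G'$ induces on $K_0$. If $v_i$ lies in an initial segment of size $s$, it has at least $k-2-s$ children in $K_0$. The out-degree constraint allows it at most $k-i$, so $i\le s+2$. There are therefore at most $\sum_{s\le k-2}\binom{s+2}2\le k^3$ possible segments.

It follows that moves at $K$ give at most $Ck^8p$ neighbors in $\Theta$. The other nodes give at most $(d+1)p^2$. Apply (a).

\medskip\noindent\textit{Part (iv).}
Let $G^*$ consist of $\lfloor p/(2d_0+2)\rfloor$ complete blocks of size $d_0+1$, a further matching of $\lfloor p/4\rfloor$ edges, and isolated nodes. Give a block of size $k$ the covariance matrix $I+k^{-1}\mathbf 1\mathbf 1^\top$. The eigenvalues lie in $[1,2]$. The regression of a variable on $s$ others in its block has all coefficients equal to $1/(k+s)$. The model is therefore faithful, and the assumptions hold with $\beta=1/(2d_0+2)$.

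Let $\mathcal S$ be the set of classes obtained by removing some matching edges from $G^*$. From a class in $\mathcal S$, every move either restores a matching edge or is bad. Consider adding a cross edge $i\to j$ at a family $(j,S)$ with $S\ne\emptyset$ in one of the complete blocks. The new adjacency and v-structures determine $(i,j,S)$. Hence, on $\mathcal S$,
\[
N\ge\frac p4\,(2^{d_0}-1)\,\frac{3p}4\ge\frac1\eta,\qquad\text{where }\eta=\frac{11}{2^{d_0}p^2}.
\]
Let $f=1/(1+Z)$ on $\mathcal S$ and $f=1$ elsewhere. By (c) and~\eqref{eq:bad}, $\bP f\le(1+4\eta)f+M^{-2}\le(1+5\eta)f$, since $f\ge1/M$ and $\eta\ge1/M$. Apply (b) to the class in which all matching edges are missing.\qed

\subsection{Proof of Proposition~\ref{prop}}\label{s:prop}
We may assume $d_0\ge2$. Let $H=U\cup\{a,a'\}$ with $|U|=d_0-1$. Let $\cE_0$ be the class that is complete on $H$ and has no other edges. For $S\subseteq U$, let $\mathcal A_S$ be the set of neighbors obtained by deleting or swapping out $a$ from the family $(a',S\cup\{a\})$, or $a'$ from the family $(a,S\cup\{a'\})$. In such a neighbor, $a\to u\leftarrow a'$ is a v-structure exactly for $u\in U\setminus S$. The sets $\mathcal A_S$ are thus disjoint. Fix $S$ such that $\mathcal A_S$ is proposed from $\cE_0$ with probability at most $2^{1-d_0}$.

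Let $\epsilon=c/d_0^2$ with $c$ small. Give $\Sigma^*$ unit diagonal, and make the variables outside $H$ independent of all others. Within $U\cup\{a\}$, let all covariances be $\epsilon$. Let $\Sigma^*_{a'u}=\epsilon$ for $u\in S$ and $\Sigma^*_{a'u}=-\epsilon$ for $u\in U\setminus S$. Finally, let $\Sigma^*_{aa'}=\Sigma^*_{aS}(\Sigma^*_{SS})^{-1}\Sigma^*_{Sa'}$.

The eigenvalues are $1+O(d_0\epsilon)$. The conditional covariance of $a$ and $a'$ given $S'\subseteq U$ is zero for $S'=S$. In general it equals
\[
\epsilon^2|S\triangle S'|+O(d_0^2\epsilon^3).
\]
Every other conditional covariance between two nodes of $H$ is $\pm\epsilon+O(d_0\epsilon^2)$. The model is therefore faithful to the complete DAG on $H$ with ordering $(S,a,a',U\setminus S)$ and the edge $a\to a'$ removed. The assumptions hold with $\beta=\epsilon^2/2$.

Every move from $\cE_0$ outside $\mathcal A_S$ is bad, and~\eqref{eq:bad} holds for any proposal. So $\cE_0$ is left with probability at most $2^{1-d_0}+M^{-2}$. Observation (a) completes the proof.\qed

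\end{document}
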